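\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\bG}{\boldsymbol{\Gamma}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\begin{document}

\title{ELECTROGENESIS IN A RADIATION DOMINATED EPOCH}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that electrogenesis needs no modification of standard cosmology. Two nearly degenerate scalar doublets, with small flavor-diagonal couplings to the known leptons, can sustain a right-handed electron asymmetry against the electron Yukawa interaction until the sphalerons freeze out. No new fermions or first order transition are involved, and all three charges $B/3-L_i$ vanish at all times. We solve the stationary kinetic equations for arbitrary couplings and prove an upper bound on the asymmetry, which is attained in both limiting regimes. With leading order rates the observed baryon number is reproduced for scalar masses from $1.4$ to $2.2$~TeV, and the bound excludes the mechanism below about $1.3$~TeV and above about $2.4$~TeV.
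\end{abstract}

\section{Introduction}

Scalar fields can account for the baryon asymmetry without themselves violating baryon or lepton number. In the {\it electrogenesis} scenario of Joyce and Prokopec~\cite{JP,P}, heavy Higgs-like doublets decay into an excess of right-handed electrons, and sphalerons act on the particles that screen its hypercharge. The obstacle is the electron Yukawa interaction. In a radiation dominated Universe it erases the excess at $T\sim10^5$~GeV~\cite{eR,BS}, and when the sphalerons freeze out it is some 700 times faster than the expansion. In Refs.~\cite{JP,P} a homogeneous scalar field therefore dominates the Universe and raises the expansion rate by orders of magnitude (see also~\cite{DLR}).

Later versions of the idea overcome this obstacle with other additions. These are a late decaying flavon that dominates the energy density~\cite{CIR}, Majorana neutrinos that convert the excess into $B-L$~\cite{MWY}, electroweak symmetry breaking at high temperature~\cite{Chao}, and, most recently, Yukawa couplings that appear only after a supercooled transition~\cite{GGH}. Related scenarios store the charge in right-handed neutrinos~\cite{Dirac} or in the Higgs sector~\cite{split}.

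Here we show that the two doublets of Refs.~\cite{JP,P} are enough, with the standard expansion rate and the standard electron Yukawa coupling. The excess does not have to be conserved. It only has to be {\it present} when the sphalerons freeze out, and a steady source can keep it there. Our main results are the asymmetry~(\ref{xi}), the bound~(\ref{bound}) and the mass range~(\ref{window}). The price is a mass splitting comparable to the decay widths, which an approximate symmetry protects.

We borrow several known ideas. Resonant CP violation, and the freezing of baryon number during strong washout, are familiar from resonant leptogenesis~\cite{PU}. Mixing of Higgs doublets in a plasma, including its damping by gauge interactions, was studied in Ref.~\cite{G} in models with singlet neutrinos. That gauge annihilation leads to a lower mass bound in the TeV range is known from triplet leptogenesis~\cite{Strumia}.

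\section{Scalar fields and the departure from equilibrium}

We add to the standard model two doublets $\Phi^a$ ($a=1,2$) with the gauge charges of the Higgs doublet and no expectation values. We take their potential to be invariant under $U(2)$ rotations of the index $a$, except for a small splitting $0\le M_2-M_1\ll T$ about the common mass $M\gg T$. Their quartic couplings are taken to be small.

With $z=M/T$, the equilibrium density of each $\Phi^a$, summed over isospin and not counting antiparticles, is $n=T^3z^2K_2(z)/\pi^2$. As the Universe cools, $n/s$ falls at the rate
\begin{equation}
S\equiv-\frac{d}{dt}\ln\frac ns=Hz\,\frac{K_1(z)}{K_2(z)}\,,\qquad
H=1.66\sqrt{g_*}\,\frac{T^2}{m_{\rm Pl}}\,,
\label{S}
\end{equation}
where $s$ is the entropy density and $g_*=106.75$.

The actual density lags behind $n$, and pair annihilation reduces the lag at the rate
\begin{equation}
\nu=2n\langle\sigma v\rangle\,,\qquad
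\langle\sigma v\rangle\simeq\frac{3g^4+6g^2g'^2+g'^4}{256\pi M^2}\simeq\frac{1.05\times10^{-3}}{M^2}\,.
\label{nu}
\end{equation}
The cross section is the threshold value $e^4/8\pi M^2$ of scalar electrodynamics, with $e^4$ replaced by the isospin average $\frac14\sum_{A,B}\tr(\frac12\{T^A,T^B\})^2$. The generators include the couplings, for which we use $g^2=0.41$ and $g'^2=0.13$.

When decays are no faster than annihilation, the fractional overabundance is thus of order $S/\nu$. Although $H/T\sim10^{-16}$ at the electroweak scale, $\nu$ is Boltzmann suppressed, and $S/\nu$ exceeds $10^{-7}$ there for $z\gtrsim9$. We show next that this is the size baryogenesis requires.

\section{Chemical potentials and baryon number}

Let $\xi$ be the chemical potential conjugate to right-handed electron number. Let $\mu_Y$ and $\mu_3$ be those of hypercharge and isospin, and $\mu$ the mean of those of the three charges $B/3-L_i$. We measure potentials in units of $T$ and put $\zeta=v^2/T^2$, where $v/\sqrt2$ is the thermal Higgs expectation value. With sphalerons and all other Yukawa interactions in equilibrium, the leading order charge densities~\cite{KS,Benso}, with the terms in $\xi$ added, are in units of $T^3/6$
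\begin{align}
Y&=11\mu_Y+8\mu-\xi+\tfrac32\zeta(\mu_Y-\mu_3)\,,&
B-L&=8\mu_Y+13\mu-\xi\,,\nonumber\\
T_3&=11\mu_3-\tfrac32\zeta(\mu_Y-\mu_3)\,,&
B&=2\mu_Y+4\mu\,.
\end{align}
We neglect the charge carried by the heavy doublets, since $n/T^3<10^{-3}$ in the range of interest.

Setting $T_3=0$ gives $Y=(10+m)\mu_Y+8\mu-\xi$, with $m=1+33\zeta/(22+3\zeta)$. Then $Y=B-L=0$ gives $\mu_Y=5\xi/(66+13m)$ and $\mu=(2+m)\xi/(66+13m)$, so that
\begin{equation}
\frac{n_B}{s}=\frac{15}{4\pi^2g_*}\,\frac{11(22+9\zeta)}{869+333\zeta}\,\xi\simeq1.0\times10^{-3}\,\xi\,.
\label{B}
\end{equation}
The factor that depends on $\zeta$ stays between $0.278$ and $0.298$. The observed value $n_B/s=0.87\times10^{-10}$ thus needs $\xi\simeq0.87\times10^{-7}$. Nothing in this argument requires right-handed electron number to be conserved.

Baryon number relaxes towards~(\ref{B}) at the sphaleron rate, which below the crossover drops by a factor $e$ every $1.2$~GeV. Its final value is therefore~(\ref{B}) averaged over a few GeV around the freeze-out temperature, which is~\cite{Benso}
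\begin{equation}
T_B\simeq138\ {\rm GeV}\,,\qquad H(T_B)\simeq2.7\times10^{-5}\ {\rm eV}\,.
\end{equation}
The $\xi$ found below varies at most like $e^{\pm M/T}$, up to powers, so we may evaluate it at $T_B$ with an error of about ten percent.

The electron Yukawa interaction contributes $-\gamma\xi$ to $\dot n_{e_R}$. In the symmetric phase, Eq.~(4.17) of Ref.~\cite{BS} gives $\gamma\simeq1.3\times10^{-3}y_e^2T^4$ from $2\to2$ scattering, for a top coupling $y_t^2=0.8$. Collinear processes add about $40\%$~\cite{BS}. With $y_e=2.9\times10^{-6}$ we write
\begin{equation}
\gamma=1.5\times10^{-14}\,\kappa\,T^4\,,\qquad
\Gamma_{e_R}\equiv\frac{\gamma\xi}{n_{e_R}}\simeq\frac{4266}{481}\frac{\gamma}{T^3}\,,
\label{gamma}
\end{equation}
so that $\Gamma_{e_R}\simeq700\,\kappa H$ at $T_B$. The factor $\kappa$ allows for the change of the rate in the broken phase, for which we know of no complete calculation. At $T_B$ the masses in the plasma are still comparable to thermal masses, so we expect $\kappa\sim1$. We check below that the mechanism survives $\kappa=10$.

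\section{Electrogenesis}

We use the Yukawa interaction of Refs.~\cite{JP,P}, restricted to be diagonal in flavor,
\begin{equation}
{\cal L}=-\sum_{i=e,\mu,\tau}h^a_i\,\Phi^a\,\bar\psi_{iL}\psi_{iR}+{\rm h.c.}
\label{L}
\end{equation}
It conserves $B$ and each $L_i$, so it does not induce $\mu\to e\gamma$. The thermally averaged width matrix $E$ of the electron channel, the total width matrix $\Gamma$ and the oscillation frequency $\omega$ are
\begin{equation}
E_{ab}=\frac{K_1}{K_2}\frac{M}{16\pi}h_e^{a*}h_e^b\,,\quad
\Gamma_{ab}=\frac{K_1}{K_2}\frac{M}{16\pi}\sum_ih_i^{a*}h_i^b\,,\quad
\omega=\frac{K_1}{K_2}(M_2-M_1)\,.
\end{equation}
As matrices, $0\le E\le\Gamma$. We assume that the smaller eigenvalue $\Gamma_{\min}$ of $\Gamma$ is positive, and we put $\Omega={\rm diag}(-\omega/2,\omega/2)$.

\subsection{Kinetic equations}

The rates $\Gamma$, $\omega$ and $\nu$ will be at most a few keV. They are far below the temperature, so collisions are local in time and the standard kinetic equations for density matrices apply~\cite{SR}. They are also far below the kinetic equilibration rate, which is of order $\alpha_w^2T^2/M\sim10$~MeV. Scattering on the plasma thus keeps the momentum and isospin distributions thermal. It is blind to the index $a$, so it does not destroy coherence between $\Phi^1$ and $\Phi^2$.

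We may therefore write the density matrix of the particles as $n(1+\delta)$, and the transpose of that of the antiparticles as $n(1+\bar\delta)$, with small Hermitian $2\times2$ matrices $\delta$ and $\bar\delta$. Three kinds of collision change them.
\begin{itemize}
\item Decays contribute $-\frac12\{\Gamma,1+\delta\}$ to $\dot\delta$.
\item Inverse decays contribute $\Gamma(1+\mu_h)-E\xi$. Here $\mu_h$ is the Higgs chemical potential. The lepton pair has chemical potential $\mu_h$ in the $\mu$ and $\tau$ channels, and $\mu_h-\xi$ in the electron channel.
\item The annihilation amplitude is proportional to the unit matrix in the doublet indices. Annihilation and pair creation thus contribute
$-n\langle\sigma v\rangle\left(\frac12\{1+\delta,1+\bar\delta\}-1\right)$.
\end{itemize}
Adding the oscillation term and the cooling term~(\ref{S}), we obtain to linear order
\begin{equation}
\dot\delta=-i[\Omega,\delta]-\tfrac12\{\Gamma,\delta\}+\Gamma\mu_h-E\xi-\tfrac12\nu(\delta+\bar\delta)+S\,.
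\end{equation}
For $\bar\delta$ the signs of $\Omega$, $\mu_h$ and $\xi$ are reversed. In terms of $\delta_+=(\bar\delta+\delta)/2$ and $\delta_-=(\bar\delta-\delta)/2+\mu_h$ the system is
\begin{align}
\dot\delta_+&=i[\Omega,\delta_-]-\tfrac12\{\Gamma,\delta_+\}-\nu\delta_++S\,,\label{k1}\\
\dot\delta_-&=i[\Omega,\delta_+]-\tfrac12\{\Gamma,\delta_-\}+E\xi\,,\label{k2}\\
\frac{\dot n_{e_R}+3Hn_{e_R}}{2n}&=\tr E(\delta_--\xi)-2w\xi\,,\qquad w\equiv\frac{\gamma}{4n}\,.\label{k3}
\end{align}
The last equation counts the right-handed electrons made in decays of $\bar\Phi$, less the antiparticles made in decays of $\Phi$. For $S=0$ there is no source, as detailed balance requires.

We have dropped a term $\dot\mu_h$ in~(\ref{k2}), which vanishes in a stationary state and is otherwise of relative order $\Gamma_{e_R}/\Gamma_{\min}$. We have also dropped corrections to the decay terms of order $T^2/M^2$, $v^2/M^2$ and $e^{-z/2}$. Finally, the gauge process $\Phi^1\bar\Phi^1\leftrightarrow\Phi^2\bar\Phi^2$ has a $p$-wave on both sides and is smaller than annihilation by $(T/M)^{5/2}$.

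The system quickly reaches its stationary solution. To see this, hold the temperature fixed and let $\delta_\pm$ and $\xi$ denote deviations from that solution. The commutators cancel in the time derivative of $F=\tr(\delta_+^2+\delta_-^2)+2w\xi^2/\Gamma_{e_R}$, and $\dot F=-2Q$ with
\[
Q=\tr(\Gamma+\nu)\delta_+^2+\tr E(\delta_--\xi)^2+\tr(\Gamma-E)\delta_-^2+2w\xi^2\,.
\]
Each term is nonnegative. Using $\tr E\delta_-^2\le2\,\tr E(\delta_--\xi)^2+2\xi^2\,\tr E$, we find $F\le t_rQ$, where
\begin{equation}
t_r=\frac1{\Gamma_{e_R}}+\frac{3+\tr E/w}{\Gamma_{\min}}\,.
\label{tr}
\end{equation}
Deviations thus decay at least as fast as $e^{-t/t_r}$. The coefficients change at a rate of order $S$, so the stationary solution holds up to corrections of order $St_r$. We work in the regime $St_r\ll1$; all the examples below have $St_r<0.03$. In this regime the result does not depend on the initial abundances, and the Universe need only have been reheated somewhat above $T_B$.

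\subsection{The stationary asymmetry}

Expand in Pauli matrices,
\[
\Gamma=\Gamma_0+\bG\cdot\bs\,,\quad E=E_0+{\bf E}\cdot\bs\,,\quad
\delta_+=f_0+{\bf f}\cdot\bs\,,\quad \delta_-=b_0+{\bf b}\cdot\bs\,,
\]
and rephase $\Phi^2$ so that $\Gamma_y=0$. It is convenient to measure all rates in units of $\Gamma_0$, and to define
\begin{gather}
r=\frac1{1+\nu}\,,\qquad k=\frac1{1+r\omega^2}\,,\qquad l=1-k\,,\nonumber\\
{\bf X}\circ{\bf Y}=k(X_xY_x+X_yY_y)+X_zY_z\,,\qquad N=1-\bG\circ\bG\,.
\end{gather}
Since $|\bG|<1$, we have $0<N\le1$.

In the stationary state the traceless parts of~(\ref{k1}) and~(\ref{k2}) read
\[
{\bf f}/r+\bG f_0=\omega\,\hat{\bf z}\times{\bf b}\,,\qquad
{\bf b}+\bG b_0=\omega\,\hat{\bf z}\times{\bf f}+{\bf E}\xi\,.
\]
Their solution is
\begin{align*}
f_x&=-rk(\Gamma_xf_0+\omega E_y\xi)\,,& f_y&=r\omega b_x\,,& f_z&=-r\Gamma_zf_0\,,\\
b_x&=k(E_x\xi-\Gamma_xb_0)\,,& b_y&=k(E_y\xi-r\omega\Gamma_xf_0)\,,& b_z&=E_z\xi-\Gamma_zb_0\,.
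\end{align*}
The trace of~(\ref{k2}) is $b_0+\bG\cdot{\bf b}=E_0\xi$, which gives $b_0=\xi(E_0-{\bf E}\circ\bG)/N$. The trace of~(\ref{k1}), together with~(\ref{k3}), then becomes
\begin{equation}
Rf_0-J\xi=S\,,\qquad Jf_0+(W+w)\xi=0\,,
\end{equation}
where
\begin{gather}
R=\frac{1-r^2+r^2N}{r}\,,\qquad J=\sqrt{rkl}\;\Gamma_xE_y\,,\nonumber\\
W=E_0-{\bf E}\circ{\bf E}-\frac{(E_0-{\bf E}\circ\bG)^2}{N}\,.
\label{RJW}
\end{gather}
Hence, for arbitrary couplings,
\begin{equation}
\xi=-\frac{JS}{R(W+w)+J^2}\,.
\label{xi}
\end{equation}
Here $R$ is the relaxation rate of the overabundance, and $W$ is the washout caused by the doublets. CP violation enters through $\Gamma_xE_y={\rm Im}(E_{12}^*\Gamma_{12})$. The electron Yukawa interaction appears only as the term $w$ in the denominator. It reduces the asymmetry by a power, whereas it would reduce a stored asymmetry exponentially.

As an example take
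\begin{equation}
h_e^a=h\,(1,e^{i\theta})\,,\qquad h_\tau^a=h\,(1,e^{-i\theta})\,,\qquad h^a_\mu=0\,.
\label{family}
\end{equation}
With $c=\cos\theta$ we have $\bG=(c,0,0)$, $E_0=\frac12$ and ${\bf E}=\frac12(c,-\sin\theta,0)$. Thus $N=1-kc^2$ and $4W=l+kc^2$. Restoring the units,
\begin{equation}
\xi=\frac{S}{\Gamma_0+\nu}\;\frac{x\sqrt r\,\sin2\theta}{x^2+c^2(1-r^2c^2)+q(1+x^2-r^2c^2)}\,,
\label{example}
\end{equation}
where
\[
r=\frac{\Gamma_0}{\Gamma_0+\nu}\,,\qquad x^2=\frac{\omega^2}{\Gamma_0(\Gamma_0+\nu)}\,,\qquad q=\frac{4w}{\Gamma_0}\,.
\]

\subsection{The largest possible asymmetry}

We now prove that, for all couplings and splittings, the solution~(\ref{xi}) obeys
\begin{equation}
|\xi|\le\frac{S}{\frac{3\sqrt3}{2}\,\nu+4w}\,.
\label{bound}
\end{equation}
We return to units $\Gamma_0=1$ and first establish
\begin{equation}
|J|\le\sqrt{rN}\,W\,,\qquad |J|\le R/4\,.
\label{two}
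\end{equation}

At fixed $\Gamma$, $\nu$ and $\omega$, Eq.~(\ref{RJW}) shows that $W$ is concave in $E$ and $|J|$ is convex, while $R$ and $N$ do not depend on $E$. It therefore suffices to check~(\ref{two}) at the extreme points of the set $0\le E\le\Gamma$. These are $E=\Gamma^{1/2}P\,\Gamma^{1/2}$, with $P$ an orthogonal projector. For $P=0$ and $P=1$ one has $J=W=0$.

For $P$ of rank one, write $2E-\Gamma=u+{\bf d}\cdot\bs$. The conditions $\det E=\det(\Gamma-E)=0$ become
\[
\bG\cdot{\bf d}=u\,,\qquad|\bG|^2+|{\bf d}|^2=1+u^2\,.
\]
Also $|{\bf d}|\le|{\bf E}|+|\bG-{\bf E}|=1$. Define $c,p\ge0$ by
\[
c^2=1-|{\bf d}|^2=|\bG|^2-u^2\,,\qquad p^2=1-|\bG|^2\,.
\]
Then $N=p^2+l\Gamma_x^2$ and $|\bG\times{\bf d}|=cp$. The $z$ component of $\bG\times{\bf d}$ is $2\Gamma_xE_y$, which we write as $\eta cp$ with $|\eta|\le1$, taking $\eta=0$ if $c=0$. Because ${\bf d}$ is orthogonal to $\bG\times{\bf d}$,
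\[
d_x^2+d_y^2\ge\eta^2(1-c^2)\,,\qquad\mbox{and so}\qquad c^2+d_x^2+d_y^2\ge\eta^2\,.
\]
Substituting into~(\ref{RJW}), and using $u-{\bf d}\circ\bG=l\,d_x\Gamma_x$ and $p^2\le N$, we get
\begin{align*}
4W&=1-{\bf d}\circ{\bf d}-\frac{(u-{\bf d}\circ\bG)^2}{N}
=c^2+l\,d_y^2+l\,d_x^2\,\frac{p^2}{N}\\
&\ge kc^2+\frac{lp^2}{N}\,(c^2+d_x^2+d_y^2)
\ge kc^2+\frac{lp^2\eta^2}{N}\\
&\ge2\sqrt{\frac{kl}{N}}\;|\eta|cp=\frac{4|J|}{\sqrt{rN}}\,.
\end{align*}
This is the first inequality in~(\ref{two}).

The second is trivial if $\bG=0$. Otherwise $\Gamma_y=0$ implies $|\bG||d_y|\le|\bG\times{\bf d}|=cp\le|\bG|p$, and so $|E_y|\le p/2$. It follows that
\[
R\ge N\ge2\sqrt l\,|\Gamma_x|\,p\ge4\sqrt l\,|\Gamma_xE_y|\ge4|J|\,.
\]

If $J=0$ then $\xi=0$. Otherwise~(\ref{xi}) and~(\ref{two}) give
\[
\frac{S}{|\xi|}\ge\frac{R}{\sqrt{rN}}+4w\,,\qquad
\frac{R}{\sqrt{rN}}=\frac{\nu}{(1-r)\sqrt r}\,\frac{1-r^2+r^2N}{\sqrt N}\,.
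\]
For $r^2\le\frac12$ the last factor decreases with $N$ on $(0,1]$ and is therefore at least $1$, while $(1-r)\sqrt r\le2/(3\sqrt3)$. For $r^2>\frac12$ the last factor is at least $2r\sqrt{1-r^2}$, so that $R/\sqrt{rN}\ge2\nu\sqrt{r(1+r)/(1-r)}>4\nu$. In both cases $R/\sqrt{rN}\ge\frac{3\sqrt3}{2}\nu$, which proves~(\ref{bound}).

Neither constant in~(\ref{bound}) can be improved. For $w/\nu\to0$, Eq.~(\ref{example}) with $r=\frac13$ and $x=\cos\theta\to0$ tends to $2S/(3\sqrt3\,\nu)$. For $\nu/w\to0$, the choice $x=\sin\theta\to0$ gives $S/(\Gamma_0+4w)$, which tends to $S/4w$ for $\nu\ll\Gamma_0\ll w$.

\subsection{The scalar mass}

At $T=T_B$, Eqs.~(\ref{nu}), (\ref{gamma}) and~(\ref{k3}) give
\[
\nu=2.92\times10^{7}\,K_2(z)\ {\rm eV}\,,\qquad
w=\frac{5.11\times10^{-3}\,\kappa}{z^2K_2(z)}\ {\rm eV}\,.
\]
Table~\ref{tab} lists the baryon number~(\ref{B}) allowed by the bound~(\ref{bound}). It also lists the value obtained from~(\ref{example}) for the simple choice
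\begin{equation}
\theta=\frac\pi4\,,\qquad\omega=\Gamma_0=\frac\nu2+2w\qquad\mbox{at }T=T_B\,.
\label{choice}
\end{equation}

\begin{table}[ht]
\centering
\begin{tabular}{ccccccc}
\hline
$z$&$M$&$S$&$\nu$&$w$&\multicolumn{2}{c}{$10^{10}\,n_B/s$}\\
&[TeV]&[$10^{-4}$ eV]&[eV]&[eV]&choice (\ref{choice})&bound (\ref{bound})\\
\hline
9&1.24&2.06&1840&1.00&0.31&0.43\\
10&1.38&2.32&629&2.37&0.97&1.4\\
11&1.52&2.58&217&5.68&2.5&4.4\\
12&1.66&2.85&75.5&13.7&4.6&11\\
13&1.79&3.11&26.4&33.5&6.2&15\\
14&1.93&3.38&9.27&82.2&4.3&9.6\\
15&2.07&3.64&3.27&203&2.1&4.4\\
16&2.21&3.91&1.16&505&0.91&1.9\\
17&2.35&4.17&0.41&1260&0.39&0.83\\
\hline
\end{tabular}
\caption{\label{tab}Rates at sphaleron freeze-out and the resulting baryon number, for $\kappa=1$. The observed value is $10^{10}n_B/s=0.87$.}
\end{table}

The choice~(\ref{choice}) yields at least the observed asymmetry for
\begin{equation}
1.4\ {\rm TeV}\lesssim M\lesssim2.2\ {\rm TeV}\,,
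\label{window}
\end{equation}
and any excess can be removed by lowering $\theta$. The bound shows that no choice of couplings extends this range below about $1.3$~TeV or above about $2.4$~TeV. Lighter doublets are held too close to equilibrium by annihilation, and heavier ones are too rare to compete with the electron Yukawa interaction. This exclusion applies to the stationary regime $St_r\ll1$. It does not cover doublets that live long enough to store an asymmetry themselves.

The least certain inputs are $\kappa$ and $\langle\sigma v\rangle$. The latter receives velocity and Sommerfeld corrections, and a contribution from any $U(2)$ invariant quartic coupling to the Higgs. Equations~(\ref{xi}) and~(\ref{bound}) hold for any values of these inputs, and the end points of~(\ref{window}) depend on them only logarithmically. There is also a wide margin. If $\kappa=10$ and the cross section is doubled, then $\nu=151$~eV and $w=137$~eV at $z=12$, and~(\ref{choice}) still gives $n_B/s=1.2\times10^{-10}$.

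At $M=1.8$~TeV, where the yield in Table~\ref{tab} is seven times the observed one, the choice~(\ref{choice}) corresponds to
\begin{equation}
h\simeq3.5\times10^{-5}\,,\qquad M_2-M_1\simeq90\ {\rm eV}\,.
\end{equation}
The splitting is very small, but it is protected by the $U(2)$ symmetry. Gauge loops do not generate it. Yukawa loops shift it by an amount of order $h^2M/16\pi^2$ times a logarithm, which is the order of the width and hence of the splitting that is needed.

Unlike the out-of-equilibrium conditions of Refs.~\cite{JP,P}, which bound the scalar mass only from below, this mechanism also bounds it from above. It requires two nearly degenerate electroweak doublets that decay promptly, into electrons and into at least one other channel. A lepton collider with a center-of-mass energy above about $5$~TeV would pair produce them over the whole range.

\end{document}
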